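\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Minimal Horn type inequalities for exact sequences]{Minimal Horn type inequalities for long and periodic exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $m\geq 3$, we find the minimal list of inequalities that decides whether $m$ finite abelian $p$-groups of given types fit into an exact sequence. The list is derived from the corresponding one for periodic exact sequences, for which we also prove a saturation theorem in every period $m\geq3$. When $m=3$, the latter is Min's saturation theorem for Newell--Littlewood numbers.
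\end{abstract}
\maketitle

\section{Introduction}

By the work of Klein \cite{Kle}, Klyachko \cite{Kly}, and Knutson and Tao \cite{KT}, the types of the terms in a short exact sequence of finite abelian $p$-groups are governed by Horn's inequalities. Knutson, Tao and Woodward \cite{KTW} determined which of these inequalities are needed. Fulton \cite{F} treated three-term sequences without zeros at the ends, and Chindris \cite{C1,C2} obtained Horn type inequalities for longer sequences. In this paper we find the minimal list for sequences of any length without zeros at the ends, and we solve the same problem for periodic sequences.

Fix a prime $p$ and an integer $n\geq1$. Let $\cP_n$ be the set of partitions with at most $n$ non-zero parts, and write $M_\lambda=\bigoplus_j\ZZ/p^{\lambda_j}$. For $m\geq3$, let $\Sigma(n,m)$ consist of the tuples $\lambda=(\lambda(1),\dots,\lambda(m))\in\cP_n^m$ admitting an exact sequence
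$$M_{\lambda(1)}\to M_{\lambda(2)}\to\cdots\to M_{\lambda(m)},$$
and let $\cC(n,m)\subseteq\RR^{nm}$ be the convex cone that they generate. Chindris proved that $\Sigma(n,m)=\cC(n,m)\cap\ZZ^{nm}$ \cite[Theorem 1.1]{C2}. For odd $m$, he described the cone recursively in terms of generalized Littlewood--Richardson coefficients \cite[Theorem 1.2]{C2}. That description contains redundant inequalities, and it is false for even $m$. For general $m$, he gave a list, again redundant, in terms of dimensions of spaces of semi-invariants \cite[Theorem 4.4]{C2}.

Our list uses the same coefficients, namely
$$f(\lambda(1),\dots,\lambda(k))=\sum\ \prod_{i=1}^k c^{\lambda(i)}_{\mu(i-1),\mu(i)},$$
summed over partitions $\mu(0),\dots,\mu(k)$ with $\mu(0)=\mu(k)=0$. Let $k\geq3$ be odd and let $I_1,\dots,I_k$ be subsets of $[n]=\{1,\dots,n\}$. Put $r_i=|I_i|$ and $r_0=r_{k+1}=0$. Let $\underline\lambda(I_i)$ be the sequence with one entry for each $y\in[n]\setminus I_i$, in increasing order of $y$, this entry being
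\begin{equation}\label{entry}
\#\{x\in I_i\mid x>y\}+\begin{cases}0&\text{if $i$ is even,}\\ r_{i-1}-r_i+r_{i+1}&\text{if $i$ is odd.}\end{cases}
\end{equation}
We denote by $\cT(n,k)$ the set of tuples $(I_1,\dots,I_k)$ of \emph{non-empty} subsets such that:
\begin{enumerate}
\item $r_1=r_2$ and $r_{k-1}=r_k$;
\item $0\leq r_{i-1}-r_i+r_{i+1}\leq n$ for $1<i<k$;
\item the set $\{i\mid r_i=n\}$ is empty or an interval;
\item $f(\underline\lambda(I_1),\dots,\underline\lambda(I_k))=1$.
\end{enumerate}
By the \emph{chamber inequalities} we mean the $nm$ inequalities $\lambda(i)_j\geq\lambda(i)_{j+1}$, where $\lambda(i)_{n+1}=0$.

\begin{theorem}\label{main}
Let $m\geq3$ and $n\geq1$. The cone $\cC(n,m)$ is defined by the chamber inequalities together with
\begin{equation}\label{horn}
\sum_{i\text{ even}}\ \sum_{j\in I_i}\lambda(a+i)_j\ \leq\ \sum_{i\text{ odd}}\ \sum_{j\in I_i}\lambda(a+i)_j
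\end{equation}
for all odd $k$ with $3\leq k\leq m$, all $0\leq a\leq m-k$, and all $(I_1,\dots,I_k)\in\cT(n,k)$. None of these inequalities can be omitted.
\end{theorem}

We deduce this from the periodic problem. Let $\Sigma^\circ(n,m)$ be the set of $\lambda\in\cP_n^m$ admitting a cyclic exact sequence
$$M_{\lambda(1)}\to M_{\lambda(2)}\to\cdots\to M_{\lambda(m)}\to M_{\lambda(1)},$$
exact at all $m$ places, and let $\cC^\circ(n,m)$ be the convex cone generated by $\Sigma^\circ(n,m)$. Klein's theorem says that $M_\lambda$ is an extension of $M_\nu$ by $M_\mu$ if and only if $c^\lambda_{\mu,\nu}\neq0$. Hence $\Sigma^\circ(n,m)$ is the support of
$$f^\circ(\lambda)=\sum_\mu\ \prod_{i\in\ZZ/m}c^{\lambda(i)}_{\mu(i-1),\mu(i)},$$
the multiple Newell--Littlewood number of \cite{GORY}.

\begin{theorem}\label{sat}
Let $m\geq3$ and $\lambda\in\cP_n^m$. Then $\lambda\in\Sigma^\circ(n,m)$ if and only if $\lambda\in\cC^\circ(n,m)$ and $\sum_i|\lambda(i)|$ is even.
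\end{theorem}

For even $m$ this is due to Collins \cite{Co}. For $m=3$ it was conjectured by Gao, Orelowitz and Yong \cite{GOY} and proved by Min \cite{Min}. The new cases are the odd $m\geq5$; our argument also gives a short proof for $m=3$.

To describe $\cC^\circ(n,m)$, consider tuples $I=(I_i)$ of subsets of $[n]$ indexed by a cyclic group of even order, and put $r_i=|I_i|$. Set operations on tuples are taken componentwise, and the \emph{support} of $I$ is $\{i\mid r_i>0\}$. We call $I$, or $r$, \emph{balanced} if the support is a connected subset of the cycle with at least three elements and
\begin{equation}\label{tri}
r_i\leq r_{i-1}+r_{i+1}\quad\text{for all }i.
\end{equation}
If $J$ is disjoint from $I$, let $\tau(i)$ be the sequence of the numbers \eqref{entry} for $y\in J_i$, and set $N(I,J)=f^\circ(\tau)$. Finally, put
$$\ell_I(\lambda)=\sum_i(-1)^i\sum_{j\in I_i}\lambda(i)_j .$$
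The set $\cT^\circ(n,m)$ is defined as follows.
\begin{itemize}
\item If $m$ is even, it consists of the $I$ indexed by $\ZZ/m$ such that $I$ and its complement $I^c$ are balanced and $N(I,I^c)=1$.
\item If $m$ is odd, it consists of the balanced $I$ indexed by $\ZZ/2m$ such that the tuple $I^*=(I_{i+m})_i$ is disjoint from $I$, the tuple $K=(I\cup I^*)^c$ is empty or balanced, and $N(I,I^*)=N(I,K)=1$. In this case we read $\lambda(i+m)=\lambda(i)$ in $\ell_I(\lambda)$.
\end{itemize}

\begin{theorem}\label{per}
Let $m\geq4$ and $n\geq1$. The cone $\cC^\circ(n,m)$ is defined by the chamber inequalities, the inequalities $\ell_I(\lambda)\leq0$ for $I\in\cT^\circ(n,m)$ and, if $m$ is even, the equation $\sum_i(-1)^i|\lambda(i)|=0$. No inequality can be omitted, except that the chamber inequalities are superfluous when $n=1$ and $m$ is odd.
\end{theorem}

A minimal list for $m=3$ was found by Gao, Orelowitz, Ressayre and Yong \cite{GORY}. For even $m$, Collins \cite{Co} gave a sufficient list and extracted a minimal one when $(n,m)=(2,6)$. Baldoni, Vergne and Walter \cite{BVW} gave recursive lists, redundant in general, for arbitrary quivers.

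Theorems \ref{main} and \ref{per} rest on the parametrization of faces by Schur roots due to Derksen and Weyman \cite{DW2}. We make it explicit by a numerical criterion for the relevant Schur roots, and we reach odd periods through an involution of the quiver of twice the period. For Theorem \ref{sat} we round half-integral hives along closed curves. Deforming along loops goes back to \cite{KT}, and the idea of working on a M\"obius band and pairing off its one-sided loops is Min's \cite{Min}. In place of the largest lifts used in those papers, we use a discrete Legendre transform.

Section \ref{prelim} collects the results we need on quivers and hives. The quiver setting is studied in Section \ref{quiver}. Theorems \ref{sat}, \ref{per} and \ref{main} are proved in Sections \ref{satsec}, \ref{hornsec} and \ref{opensec}, respectively.

\textbf{Notations.} We write $|\lambda|$ for the sum of the entries of a sequence, $(a^k)$ for $a$ repeated $k$ times, and $S^\mu$ for a Schur functor. We set $f^\circ(\lambda)=0$ if some $\lambda(i)$ has a negative entry. For a tuple of subsets $J$, we let $\lambda_J$ be the tuple of subsequences $(\lambda(i)_j)_{j\in J_i}$. The \emph{trace} is the form $\sum_i(-1)^i|\lambda(i)|$.

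\section{Preliminaries}\label{prelim}

\subsection{Semi-invariants for quivers}
Let $Q$ be a quiver without oriented cycles, with vertex set $Q_0$ and Euler form
$$\langle\alpha,\gamma\rangle=\sum_x\alpha(x)\gamma(x)-\sum_{x\to y}\alpha(x)\gamma(y).$$
Representations are complex, and $e_x$ is the simple dimension vector at $x$. For $\sigma\in\ZZ^{Q_0}$, let $\SI(Q,\gamma)_\sigma$ be the space of polynomials on $\Rep(Q,\gamma)$ on which $\prod_x\GL(\gamma(x))$ acts through $\prod_x\det^{\sigma(x)}$. We write $\alpha\hookrightarrow\gamma$ when all $\gamma$-dimensional representations contain an $\alpha$-dimensional one. With $\sigma(\alpha)=\sum_x\sigma(x)\alpha(x)$, put
$$C(Q,\gamma)=\{\sigma\in\RR^{Q_0}\mid\sigma(\gamma)=0,\ \sigma(\alpha)\leq0\text{ whenever }\alpha\hookrightarrow\gamma\}.$$

\begin{theorem}[\cite{DW1}]\label{DWsat}
An integral weight $\sigma$ lies in $C(Q,\gamma)$ if and only if $\SI(Q,\gamma)_\sigma\neq0$. For dimension vectors $\alpha$ and $\gamma$, the spaces $\SI(Q,\gamma)_{\langle\alpha,\cdot\rangle}$ and $\SI(Q,\alpha)_{-\langle\cdot,\gamma\rangle}$ have the same dimension $\alpha\circ\gamma$. If $\alpha\circ\gamma\neq0$, then $\langle\alpha,\gamma\rangle=0$ and $\alpha\hookrightarrow\alpha+\gamma$.
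\end{theorem}

\subsection{Faces and Schur sequences}
A dimension vector is a \emph{Schur root} if some representation of that dimension has only scalar endomorphisms. Otherwise its general representation is decomposable \cite{Kac}. A \emph{quiver Schur sequence} is a sequence $(\gamma_1,\dots,\gamma_s)$ of Schur roots with $\gamma_t\circ\gamma_u=1$ and $\langle\gamma_u,\gamma_t\rangle\leq0$ for all $t<u$.

\begin{theorem}[{\cite[Theorem 5.1]{DW2}}]\label{DWfaces}
Let $1\leq s<|Q_0|$. The faces of $C(Q,\beta)$ of dimension $|Q_0|-s$ correspond bijectively to the sets $\{\gamma_1,\dots,\gamma_s\}$ that can be ordered into a quiver Schur sequence and satisfy $\beta=\sum_t c_t\gamma_t$ for positive integers $c_t$, with $c_t=1$ if $\langle\gamma_t,\gamma_t\rangle<0$. The face attached to such a set is
$$\bigcap_tC(Q,\gamma_t)=\{\sigma\in C(Q,\beta)\mid\sigma(\gamma_1)=\dots=\sigma(\gamma_s)=0\}.$$
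\end{theorem}

\subsection{Hives}
The set $\Delta=\{v\in\ZZ_{\geq0}^3\mid|v|=n\}$ is the vertex set of the subdivision into unit triangles of a triangle with corners $A=ne_1$, $B=ne_2$, $C=ne_3$. Two unit triangles $uvw$ and $uvw'$ form a \emph{rhombus} with \emph{diagonal} $uv$. Its \emph{slack} for a function $h:\Delta\to\RR$ is $h(u)+h(v)-h(w)-h(w')$. The function $h$ is a \emph{hive} if all slacks are non-negative, that is, if its piecewise linear interpolation is concave.

The \emph{boundary} of $h$ is the triple $(\mu,\nu,\lambda)$ of sequences of increments along $AB$, $BC$ and $AC$. For a hive these are weakly decreasing. The number of integral hives with $h(A)=0$ and boundary $(\mu,\nu,\lambda)$ is $c^\lambda_{\mu,\nu}$ \cite{KT,Bu}.

A \emph{cycle of hives over $\lambda$} is a family of hives $(h_i)_{i\in\ZZ/m}$ with $h_i(A)=0$ and with boundaries $(\mu(i-1),\mu(i),\lambda(i))$, for some sequences $\mu(i)$ of non-negative reals. Thus $f^\circ(\lambda)$ counts the integral cycles of hives over $\lambda$. In particular, $\Sigma^\circ(n,m)$ is a semigroup.

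\section{Periodic exact sequences from semi-invariants}\label{quiver}

Let $m\geq4$ be even. We use the sun quiver $Q$ of \cite{Co}, a cyclic version of the quivers in \cite{C1,C2}. Its vertices are the pairs $(j,i)\in[n]\times\ZZ/m$. For $i$ even, there are arrows $(j,i)\to(j+1,i)$ for $j<n$, and two \emph{main} arrows $(n,i)\to(n,i\pm1)$. For $i$ odd, there are arrows $(j+1,i)\to(j,i)$ for $j<n$. The vertices with a given $i$ form an \emph{arm}. Set
$$\beta(j,i)=j,\qquad\beta_I(j,i)=|I_i\cap[j]|,\qquad\sigma_\lambda(j,i)=(-1)^i(\lambda(i)_j-\lambda(i)_{j+1}).$$
Then $\sigma_\lambda(\beta_I)=\ell_I(\lambda)$, and $\sigma_\lambda(\beta)$ is the trace. The following computation is made in \cite{Co} for $\beta_J=\beta$.

\begin{lemma}\label{compute}
If the $\lambda(i)$ are weakly decreasing sequences of $n$ integers, then $\dim\SI(Q,\beta_J)_{\sigma_\lambda}=f^\circ(\lambda_J)$ for every $J$.
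\end{lemma}

\begin{proof}
Cauchy's formula decomposes $\CC[\Rep(Q,\beta_J)]$ into summands indexed by a choice of partition for each arrow. An arrow $V\to W$ with partition $\mu$ contributes $S^\mu V\otimes S^\mu W^*$.

Let $i$ be even, let $\gamma^j$ be the partition on $(j,i)\to(j+1,i)$, and let $\gamma^0=0$. By Schur's lemma, the prescribed weight occurs at $(j,i)$, for $j<n$, exactly when $\gamma^j$ is obtained from $\gamma^{j-1}$ by adding $\lambda(i)_j-\lambda(i)_{j+1}$ columns of height $|J_i\cap[j]|$. It then occurs once. Adding $\lambda(i)_n$ to each of the $|J_i|$ entries of $\gamma^{n-1}$ gives $\lambda_J(i)$. So $(n,i)$ contributes the multiplicity of $S^{\lambda_J(i)}$ in $S^{\mu(i-1)}\otimes S^{\mu(i)}$, where $\mu(i-1)$ and $\mu(i)$ are the partitions on the main arrows. The case of odd $i$ is dual.
\end{proof}

\begin{corollary}[\cite{Co}]\label{even}
The linear isomorphism $\lambda\mapsto\sigma_\lambda$ carries $\cC^\circ(n,m)$ onto $C(Q,\beta)$, and $\Sigma^\circ(n,m)$ onto the set of its lattice points.
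\end{corollary}

\begin{proof}
We have $\beta-e_{(j,i)}\hookrightarrow\beta$ for $i$ even and $e_{(j,i)}\hookrightarrow\beta$ for $i$ odd. So $\sigma_\lambda\in C(Q,\beta)$ implies the chamber inequalities. Now apply Lemma \ref{compute} and Theorem \ref{DWsat}.
\end{proof}

From now on we identify these two cones.

\begin{lemma}\label{euler}
Let $I$ and $J$ be disjoint, with $r_i=|I_i|$ and $s_i=|J_i|$. Then $\beta_I\circ\beta_J=N(I,J)$ and
\begin{equation}\label{sym}
\langle\beta_I,\beta_J\rangle+\langle\beta_J,\beta_I\rangle=\sum_ir_i(s_i-s_{i-1}-s_{i+1}).
\end{equation}
\end{lemma}

\begin{proof}
Evaluating on the $e_{(j,i)}$ gives $\langle\beta_I,\cdot\rangle=\sigma_\nu$, where $\nu(i)_y=\#\{x\in I_i\mid x\geq y\}$ for $i$ even, and $\nu(i)_y$ is the number \eqref{entry} for $i$ odd. As $I$ and $J$ are disjoint, $\nu_J=\tau$, and Lemma \ref{compute} gives the first claim.

Next, $\langle\beta_I,\beta_J\rangle=\sum_i(-1)^i|\tau(i)|$. Add the same formula with $I$ and $J$ interchanged. An even $i$ contributes $r_is_i$, and an odd $i$ contributes $r_is_i-s_i(r_{i-1}+r_{i+1})-r_i(s_{i-1}+s_{i+1})$. This proves \eqref{sym}.
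\end{proof}

The next lemma holds for both parities of $m$. For a linear form $L$ in the $\lambda(i)_j$, let $L_i(k)$ be its value on the tuple with $\lambda(i)=(1^k)$ and all other members zero.

\begin{lemma}\label{span}
Let $m\geq3$, and let $r\in\ZZ_{\geq0}^{\ZZ/m}$ be balanced. Suppose that a linear form $L$ on $\prod_i\RR^{r_i}$ vanishes on all $\lambda\in\prod_i\cP_{r_i}$ with $f^\circ(\lambda)\neq0$. Then $L=\sum_ic_i|\lambda(i)|$, where $c_i=-c_{i+1}$ whenever $i$ and $i+1$ both lie in the support of $r$.
\end{lemma}

\begin{proof}
Place $(\ZZ/p)^k\to(\ZZ/p)^{k+l}\to(\ZZ/p)^l$, a short exact sequence, at $i-1,i,i+1$, and put zeros elsewhere. This gives
$$L_{i-1}(k)+L_i(k+l)+L_{i+1}(l)=0$$
for $0\leq k\leq r_{i-1}$, $0\leq l\leq r_{i+1}$ and $k+l\leq r_i$. In particular, $L_i(k)=-L_{i\pm1}(k)$ whenever both sides are defined. Hence $L_i(k+l)=L_i(k)+L_i(l)$ in the same range.

Suppose that both neighbours of $i$ lie in the support. By \eqref{tri}, every $t$ with $2\leq t\leq r_i$ is a sum $k+l$ with $1\leq k\leq r_{i-1}$ and $1\leq l\leq r_{i+1}$. So $L_i(t)=tL_i(1)$ by induction. If $i$ is an end of the support, then its neighbour $i'$ in the support is not an end, and $r_i\leq r_{i'}$. So $L_i=-L_{i'}$ is linear as well.
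\end{proof}

Taking $r=(n^m)$, we see that $\cC^\circ(n,m)$ spans the kernel of the trace for $m$ even, and spans $\RR^{nm}$ for $m$ odd. The lemma also provides Schur roots, by the principle that an indivisible $\gamma$ is Schur when $C(Q,\gamma)$ has codimension one (compare \cite{R}).

\begin{proposition}\label{schur}
If $m\geq4$ is even and $I$ is balanced, then $\beta_I$ is a Schur root of $Q$.
\end{proposition}

\begin{proof}
Suppose not. A general representation of dimension $\beta_I$ is then a non-trivial direct sum $W=W'\oplus W''$. Its maps are injective along the even arms and surjective along the odd arms, and so are those of both summands. Hence both dimension vectors increase weakly with $j$, and $W'$ has dimension $\beta_{I'}$ for a non-empty $I'\subsetneq I$.

Choose finitely many $\lambda\in\cP_n^m$ whose restrictions $\lambda_I$ satisfy $f^\circ(\lambda_I)\neq0$ and span the same space as all the tuples in Lemma \ref{span}. By Lemma \ref{compute}, for each of them there is a semi-invariant of weight $\sigma_\lambda$ that does not vanish at the general point $W$. The automorphism of $W$ that scales $W'$ by $t$ and fixes $W''$ multiplies this value by $t^{\pm\ell_{I'}(\lambda)}$. Therefore $\ell_{I'}(\lambda)=0$. By Lemma \ref{span}, $\ell_{I'}$ is a multiple of $\ell_I$, which is absurd.
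\end{proof}

\section{Saturation in odd period}\label{satsec}

In this section $m\geq3$ is odd. We begin by doubling the period, as is done for $m=3$ in \cite{GORY}.

\begin{lemma}\label{double}
We have $\cC^\circ(n,m)=\{\lambda\mid(\lambda,\lambda)\in\cC^\circ(n,2m)\}$. Over every lattice point of this cone there is a cycle of hives with values in $\frac12\ZZ$.
\end{lemma}

\begin{proof}
The right-hand side is a rational polyhedral cone containing $\Sigma^\circ(n,m)$. Let $\lambda$ be one of its lattice points. By Corollary \ref{even} there is an integral cycle of hives $(h_i)_{i\in\ZZ/2m}$ over $(\lambda,\lambda)$. Then $(h_i+h_{i+m})_{i\in\ZZ/m}$ is an integral cycle over $2\lambda$, and both claims follow.
\end{proof}

Call a hive $h$ \emph{reduced} if it takes values in $\frac12\ZZ$ and
\begin{equation}\label{red}
\sum_t\lceil h(v_t)-h(v)\rceil\leq0\quad\text{whenever }v,v_t\in\Delta\text{ and }\sum_t(v_t-v)=0 .
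\end{equation}

\begin{lemma}\label{legendre}
Over every lattice point of $\cC^\circ(n,m)$ there is a cycle of reduced hives.
\end{lemma}

\begin{proof}
For a hive $h$ with values in $\frac12\ZZ$, define
$$\varphi(q)=\max_{v\in\Delta}\,(h(v)-q\cdot v)\quad(q\in\RR^3),\qquad\hat h(v)=\min_{q\in\ZZ^3}\,(\varphi(q)+q\cdot v).$$
The minimum is taken over elements of $\frac12\ZZ$ that are at least $h(v)$, so it is attained. If $q$ attains it, then $\hat h(y)-\hat h(v)\leq q\cdot(y-v)\in\ZZ$ for all $y\in\Delta$. Hence $\hat h$ satisfies \eqref{red}.

To see that $\hat h$ is a hive, we first show that for $q_3=q'_3=0$,
\begin{equation}\label{submod}
\varphi(q\wedge q')+\varphi(q\vee q')\leq\varphi(q)+\varphi(q'),
\end{equation}
where $\wedge$ and $\vee$ are the componentwise minimum and maximum. This is a case of the conjugacy theorem of discrete convex analysis \cite{Mu}, and can be seen directly. Fix $q_3=0$ and a generic $q_1$, and let $q_2$ increase. The point $v$ that attains $\varphi(q)$ is unique except at finitely many moments. At those moments it jumps along a segment on which the interpolation of $h(v)-q\cdot v$ is maximal. Such a segment is a union of unit edges, so it is parallel to some $e_a-e_b$. The jump decreases $v_2$, and therefore does not decrease $v_1$. So $\partial\varphi/\partial q_1=-v_1$ is weakly decreasing in $q_2$, and integrating in $q_1$ gives \eqref{submod}.

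Up to a permutation of coordinates, a rhombus has vertices
$$u=z+e_1+e_3,\quad v=z+e_2+e_3,\quad w=z+e_1+e_2,\quad w'=z+2e_3.$$
Let $q$ and $q'$ attain $\hat h(u)$ and $\hat h(v)$. Adding multiples of $(1,1,1)$, we may assume that $q_3=q_3'=0$. Using $q\wedge q'$ at $w$ and $q\vee q'$ at $w'$, we obtain from \eqref{submod}
$$\hat h(w)+\hat h(w')\leq\varphi(q)+\varphi(q')+(q+q')\cdot z+q_1+q'_2=\hat h(u)+\hat h(v).$$
Thus $\hat h$ is a reduced hive.

Now let $g(0),\dots,g(n)$ be the values of $h$ along a side of $\Delta$, say $v_3=0$, and let $\mu$ be their increments. For $v$ on this side, $\varphi(q)+q\cdot v$ is weakly decreasing in $q_3$, and for large $q_3$ it involves only $g$. So the values of $\hat h$ on the side are
$$\hat g(j)=\min_{c\in\ZZ}\ \max_l\,\bigl(g(l)+c(j-l)\bigr).$$
The increments $\hat\mu$ of $\hat g$ therefore depend only on $\mu$. We have $\hat g\geq g$, with equality at $0$ and $n$ (take $|c|$ large). If $\mu$ is integral, equality holds everywhere (take $c=\mu_j$). If $\mu$ is non-negative, then $c=0$ gives $\hat g(n-1)\leq g(n)=\hat g(n)$, so the decreasing sequence $\hat\mu$ is non-negative.

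It follows that $(\hat h_i)$ is a cycle of hives over $\lambda$ whenever $(h_i)$ is a cycle given by Lemma \ref{double}.
\end{proof}

Orient every unit edge in one of the directions $A\to B$, $B\to C$, $C\to A$, and \emph{label} it by the increment of $h$. The labels around each unit triangle add up to zero, and any labelling with this property comes from a function on $\Delta$. The slack of a rhombus is a difference of the labels on two opposite sides, and either pair of sides may be used.

For a reduced hive, call an edge \emph{fractional} if its label is not an integer. Each unit triangle has zero or two fractional edges. A \emph{crossing} is a rhombus with slack $0$ and four fractional sides. Its diagonal is not fractional, so distinct crossings share no unit triangle.

\begin{lemma}\label{round}
Let $h$ be a reduced hive, and let $h':\Delta\to\ZZ$ satisfy the following conditions:
\begin{enumerate}
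\item on each fractional edge, the labels of $h$ and $h'$ differ by $\pm\frac12$;
\item on every other edge the labels agree, except possibly on diagonals of crossings;
\item every crossing has non-negative slack for $h'$.
\end{enumerate}
Then $h'$ is a hive.
\end{lemma}

\begin{proof}
By (1), the label on the diagonal of a crossing changes by at most $1$. Consider a rhombus that is not a crossing, formed by $uvw$ and $uvw'$, with slack $s$ for $h$.

\emph{Case 1. The edge $uv$ is not fractional.} Then no side of the rhombus is the diagonal of a crossing, so the label of each side is rounded to an adjacent integer or left unchanged. This can reverse the order of two opposite labels only if they are equal and fractional. In that event $s=0$ and all four sides are fractional, which was excluded.

In the remaining cases $uv$ is fractional. By symmetry we may assume that $uw$ is fractional and $vw$ is not. Put $y=v+w-u$ and $y'=v+w'-u$. If $vw$ is the diagonal of a crossing, then $y\in\Delta$ and $h(y)-h(v)=h(w)-h(u)$. The same holds with $w',y'$ in place of $w,y$.

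\emph{Case 2. The side $vw'$ is fractional and $uw'$ is not.} The slack $s$ is an integer. Computed from the opposite sides $uw$ and $vw'$, it changes by at most $1$. So we may assume that $s=0$. If $vw$ were the diagonal of a crossing, then $h(y)-h(v)$ and $h(w')-h(v)$ would be opposite non-integers. Since $(y-v)+(w'-v)=0$, this would contradict \eqref{red}. By symmetry, $uw'$ is not such a diagonal either. The opposite sides $vw$ and $uw'$ thus keep their labels, and the slack remains $0$.

\emph{Case 3. The side $uw'$ is fractional and $vw'$ is not.} Now $s\geq\frac12$, and each pair of opposite sides contains exactly one fractional edge. If one of $vw$, $vw'$ keeps its label, the slack changes by $\frac12$. Otherwise both are diagonals of crossings, and the slack changes by at most $\frac32$. In that case $(y-v)+(y'-v)+(u-v)=0$, and the three increments of $h$ from $v$ to $y,y',u$ are non-integers with sum $-s$. So \eqref{red} gives $s\geq\frac32$.
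\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
The conditions are necessary, since $\sum_i|\lambda(i)|=2\sum_i|\mu(i)|$. For even $m$ they are sufficient by Corollary \ref{even}. So let $m$ be odd, let $\lambda$ satisfy the conditions, and take a cycle of reduced hives $(h_i)$ over $\lambda$.

\emph{Step 1. Curves.} Glue the side $BC$ of the $i$-th triangle to the side $AB$ of the $(i+1)$-st, sending $B$ to $A$. Call this side the $i$-th \emph{seam}; its labels, seen from either triangle, are the entries of $\mu(i)$. Each gluing reverses orientation and $m$ is odd, so we obtain a M\"obius band. Its boundary consists of the sides $AC$ and has no fractional edges. Rhombi and crossings are always understood to lie inside a single hive.

In each crossing, join the midpoints of opposite sides. In every other unit triangle with two fractional edges, join the midpoints of these edges. The segments form closed curves, which pass once through each fractional edge and meet only at centres of crossings.

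Suppose that a curve passes $n_i$ times through the $i$-th seam. Its arcs in the $i$-th triangle end on seams, so $n_{i-1}\equiv n_i\pmod 2$. Call the curve \emph{even} or \emph{odd} according to this common parity.

Colour the unit triangles of each hive in two colours, so that adjacent ones differ and those along the sides have the first colour. A curve changes colour at every edge it passes, except at the seams. So the number of unit triangles it traverses is congruent modulo $2$ to $\sum_in_i$, and hence to $n_0$. Each passage through a crossing uses two unit triangles. Therefore \emph{the number of segments of a curve outside the crossings has the parity of the curve}.

\emph{Step 2. Pairing the odd curves.} Modulo $2$, the number of odd curves is the number of non-integral entries of $\mu(0)$. This is congruent to
$$2|\mu(0)|=|\lambda(1)|-|\lambda(2)|+\dots+|\lambda(m)|,$$
which is even. So the odd curves can be arranged in pairs. An odd curve meets a cross-cut of the band an odd number of times, so it represents the non-zero class in the first homology with coefficients in $\ZZ/2$. This class has self-intersection number $1$. Hence the two curves of a pair meet. For each pair choose one crossing where they meet, and call it \emph{special}. Each odd curve then passes through a special crossing exactly once, and no even curve does.

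\emph{Step 3. Rounding.} We add $\pm\frac12$ to the label of each fractional edge. Along each curve, we require the sign to be kept across a non-special crossing and to be reversed across every other segment. By Steps 1 and 2, the number of reversals along each curve is even. So each curve admits two choices of signs, opposite to each other.

On even curves, choose arbitrarily. On the two curves through a special crossing with triangles $uvw$ and $uvw'$, choose the signs so that the change on its four sides is the one produced by lowering the values at $w$ and $w'$ by $\frac12$. This change has opposite signs on opposite sides, as required. With the label of $uv$ unchanged, both triangle sums remain zero and the slack becomes $1$.

At a non-special crossing, opposite sides receive equal changes. So one new integer label on the diagonal makes both triangle sums zero, and the slack remains $0$. Outside the crossings, the triangle sums remain zero by construction.

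By Lemma \ref{round}, the new labels come from integral hives. The labels on the sides $AC$ are unchanged. On each seam, the labels seen from the two sides still agree. They arise by rounding non-negative numbers, so they are non-negative. We have found an integral cycle of hives over $\lambda$, and so $f^\circ(\lambda)\neq0$.
\end{proof}

\section{Horn type inequalities}\label{hornsec}

We first deal with the chamber inequalities.

\begin{lemma}\label{walls}
Let $m\geq4$. Each chamber inequality defines a facet of $\cC^\circ(n,m)$, unless $n=1$ and $m$ is odd, in which case none does.
\end{lemma}

\begin{proof}
The form $\lambda(i)_j-\lambda(i)_{j+1}$ is not identically zero on the cone. Let $L$ be a linear form vanishing on the face that it defines. After subtracting a multiple of this form, we may assume that $L_i(j)=-L_{i+1}(j)$.

Apply Lemma \ref{span} with $r_i=0$ and $r_v=n$ for $v\neq i$. It shows that $L_v(k)=c_vk$ for $v\neq i$, with $c_{i+1},\dots,c_{i+m-1}$ alternating. For $k\neq j$, the tuples with $\lambda(i)=\lambda(i\pm1)=(1^k)$ and zeros elsewhere lie on the face. So $L_i(k)=-c_{i+1}k$ for all $k$. If $m$ is even, $L$ is thus a multiple of the trace. If $m$ is odd and $n\geq2$, then $c_{i-1}=-c_{i+1}$, while any $k\neq j$ gives $c_{i-1}=c_{i+1}$; so $L=0$. In both cases the face is a facet.

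If $m$ is odd and $n=1$, then $\lambda(i)=0$ forces the alternating sum of the other $\lambda(v)$ to vanish. The face then has codimension at least two.
\end{proof}

Call a face \emph{regular} if it contains a point at which all chamber inequalities are strict. A facet that is not regular is defined by a chamber inequality. The first part of the next lemma is analogous to \cite[Lemma 4.1]{C2}.

\begin{lemma}\label{regular}
Let $m\geq4$ be even. Let $F$ be a regular face of $C(Q,\beta)$, with quiver Schur sequence $(\gamma_1,\dots,\gamma_s)$. Then $\gamma_t=\beta_{I^t}$, where the $I^t$ are disjoint tuples whose union is $([n],\dots,[n])$. Each $I^t$ has connected support and satisfies \eqref{tri}. The span of $F$ is defined by $\ell_{I^1}=\dots=\ell_{I^s}=0$, and $\gamma_1\hookrightarrow\beta$.
\end{lemma}

\begin{proof}
Choose an integral $\lambda\in F$ at which the chamber inequalities are strict. Then $\sigma_\lambda\in C(Q,\gamma_t)$ for all $t$. Suppose that $\gamma_t(j,i)>\gamma_t(j+1,i)$. Then $e_{(j,i)}\hookrightarrow\gamma_t$ if $i$ is even, and $\gamma_t-e_{(j,i)}\hookrightarrow\gamma_t$ if $i$ is odd. In either case $\sigma_\lambda$ is positive on this subdimension vector, a contradiction. So each $\gamma_t$ increases weakly along the arms. As $\beta=\sum_tc_t\gamma_t$ increases in steps of one, starting from zero, all $c_t$ equal $1$ and the $\gamma_t$ have the stated form.

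Schur roots have connected support. By Theorem \ref{DWsat} and Lemma \ref{compute}, $f^\circ(\lambda_{I^t})\neq0$. Hence there is a cyclic exact sequence whose $i$-th term needs exactly $|I^t_i|$ generators, and this gives \eqref{tri}. The forms $\ell_{I^t}$ are linearly independent, so Theorem \ref{DWfaces} yields the span of $F$.

Finally, let $s\geq2$. Multiplying semi-invariants on $\Rep(Q,\gamma_1)$ shows that $\gamma_1\circ(\gamma_2+\dots+\gamma_s)\neq0$, so $\gamma_1\hookrightarrow\beta$.
\end{proof}

\begin{remark}\label{mono}
If $\beta_I\hookrightarrow\beta$, then $r_i\leq r_{i\pm1}$ for every even $i$, as one sees from a representation whose main arrows are invertible. So the support of $I$ contains both neighbours of each of its even elements, and the support of $I^c$ contains both neighbours of each of its odd elements. Now \eqref{tri} excludes a support with one element. Hence either of $I$, $I^c$ is balanced as soon as it is non-empty, has connected support and satisfies \eqref{tri}.
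\end{remark}

\begin{proof}[Proof of Theorem \ref{per}]
In view of Lemmas \ref{span} and \ref{walls}, we must show that $I\mapsto\{\ell_I=0\}$ is a bijection from $\cT^\circ(n,m)$ to the set of regular facets, and that $\ell_I\leq0$ on the cone.

\emph{Case 1. $m$ is even.} A regular facet has $s=2$ in Lemma \ref{regular}, so its sequence is $(\beta_I,\beta_{I^c})$. By Remark \ref{mono} and Lemma \ref{euler}, $I\in\cT^\circ(n,m)$.

Conversely, let $I\in\cT^\circ(n,m)$. By Proposition \ref{schur}, $\beta_I$ and $\beta_{I^c}$ are Schur roots. We have $\beta_I\circ\beta_{I^c}=1$, and so $\langle\beta_{I^c},\beta_I\rangle\leq0$ by \eqref{sym} and \eqref{tri}. By Theorems \ref{DWsat} and \ref{DWfaces}, the inequality $\ell_I\leq0$ is valid and defines a facet.

Multiply the coefficient of $\lambda(i)_j$ in each linear form by $(-1)^i$. Then $\ell_I$ becomes the indicator function of $I$, and the trace becomes the constant $1$. So a proper non-empty tuple $I$ is determined by the class of $\ell_I$ modulo the trace and positive scalars. A chamber form becomes a function that either takes three values or is constant away from one point. As $I$ and $I^c$ are balanced, $\ell_I$ is not equivalent to such a form. Our facets are therefore distinct and regular.

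\emph{Case 2. $m$ is odd.} Let $Q$ be the sun quiver with $2m$ arms, and let $\iota$ be the shift $i\mapsto i+m$. It reverses all arrows. Passing to dual representations, we see that $\iota$ preserves Schur roots and that
$$\langle\iota\alpha,\iota\gamma\rangle=\langle\gamma,\alpha\rangle,\qquad\iota\alpha\circ\iota\gamma=\gamma\circ\alpha .$$
Also $\iota\beta_I=\beta_{I^*}$ and $\ell_{I^*}(\iota\lambda)=-\ell_I(\lambda)$. So if a face $G$ of $\cC^\circ(n,2m)$ has sequence $(\gamma_1,\dots,\gamma_s)$, then $\iota G$ has sequence $(\iota\gamma_s,\dots,\iota\gamma_1)$.

Let $D$ be the space of $\iota$-invariant $\lambda$. By Lemma \ref{double}, $\cC^\circ(n,m)=\cC^\circ(n,2m)\cap D$. If $\iota G=G$, then $D$ meets the relative interior of $G$, by averaging. So $G\cap D$ is a face of $\cC^\circ(n,m)$ with span $(\operatorname{span}G)\cap D$. Every face $F$ of $\cC^\circ(n,m)$ arises in this way: take for $G$ the smallest face containing $F$.

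Let $F$ be a regular facet. Then $G$ is regular, and by Theorem \ref{DWfaces} the tuples $I^t$ of Lemma \ref{regular} are permuted by $\iota$. On $D$, the form of a fixed tuple vanishes. The forms of two interchanged tuples are opposite and non-zero, and different pairs involve disjoint sets of variables. Since $F$ has codimension one, there is exactly one pair $\{I,I^*\}$. We choose the notation so that $I$ precedes $I^*$.

Let $K$ be a fixed member of the sequence. Its support is connected and invariant under a half-turn, so it is all of $\ZZ/2m$, and $K$ is balanced. Let $J=J^*$ be non-empty and disjoint from $K$, and suppose that the $s_i=|J_i|$ satisfy \eqref{tri}. The numbers $s_i-s_{i-1}-s_{i+1}$ are non-positive and have negative sum. Hence \eqref{sym} gives
$$\langle\beta_K,\beta_J\rangle=\langle\beta_J,\beta_K\rangle<0 .$$
On the other hand, $\langle\gamma_t,\gamma_u\rangle=0$ for $t<u$. Taking for $J$ another fixed member shows that there is at most one. Taking $J=I\cup I^*$ shows that $K$ can neither precede nor follow both $I$ and $I^*$. So the sequence is
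\begin{equation}\label{three}
(\beta_I,\beta_{I^*})\qquad\text{or}\qquad(\beta_I,\beta_K,\beta_{I^*}).
\end{equation}
By Remark \ref{mono}, $I$ is balanced. Thus $I\in\cT^\circ(n,m)$ by Lemma \ref{euler}, and $F$ is defined by $\ell_I\leq0$. (If $K$ is empty, then $N(I,K)=1$ trivially.)

Conversely, let $I\in\cT^\circ(n,m)$. Since $\beta_K\circ\beta_{I^*}=\beta_I\circ\beta_K$, Proposition \ref{schur} and Lemma \ref{euler} show that \eqref{three} is a quiver Schur sequence. Its face $G$ is $\iota$-invariant and is the common zero set in the cone of the independent forms attached to its members. So $G\cap D$ spans the hyperplane $\ell_I=0$ of $D$ and is a facet. As in Lemma \ref{regular}, we have $\beta_I\hookrightarrow\beta$, so $\ell_I\leq0$ on the cone.

Finally, as $I\cap I^*$ is empty, the coefficients of $\ell_I$ on $D$ lie in $\{0,\pm1\}$ and determine $I$. The form involves more than one $\lambda(i)$, so it is not a chamber form. Hence these facets are distinct and regular.
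\end{proof}

\section{Sequences without zeros at the ends}\label{opensec}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an even $M\geq m+3$, and let $\pi:\RR^{nM}\to\RR^{nm}$ forget $\lambda(m+1),\dots,\lambda(M)$. An exact sequence of length $m$ extends to a cyclic one of length $M$: put the cokernel of its last map in position $m+1$, the kernel of its first map in position $M$, and zeros in between. Hence $\pi$ maps $\cC^\circ(n,M)$ onto $\cC(n,m)$.

The cone $\cC^\circ(n,M)$ spans the kernel $H$ of the trace, and $\pi(H)=\RR^{nm}$. Let $Z=H\cap\ker\pi$. By Lemma \ref{span} with $r=(0^m,n^{M-m})$, the space $Z$ is spanned by $Z\cap\cC^\circ(n,M)$. So the preimage in $\cC^\circ(n,M)$ of a face of $\cC(n,m)$ is a face whose span contains $Z$, and it has the same codimension. The facets of $\cC(n,m)$ therefore correspond bijectively to the facets of $\cC^\circ(n,M)$ whose defining form vanishes on $Z$.

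A form vanishes on $Z$ exactly when it agrees with a multiple of the trace in the variables $\lambda(i)_j$ with $i>m$. By Theorem \ref{per}, the facets in question are given by the chamber inequalities with $i\leq m$ and by the $I\in\cT^\circ(n,M)$ of the following two kinds.

\emph{Case 1. $I_i=\emptyset$ for all $i>m$.} By Remark \ref{mono}, the support of $I$ is an interval $\{a+1,\dots,a+k\}$ with odd ends. So $a$ is even and $k\geq3$ is odd. We claim that a tuple with such a support lies in $\cT^\circ(n,M)$ if and only if $(I_{a+1},\dots,I_{a+k})\in\cT(n,k)$.

At the two ends, \eqref{tri} for $I$ says that $r_{a+1}\leq r_{a+2}$ and $r_{a+k}\leq r_{a+k-1}$. The reverse inequalities follow from $N(I,I^c)\neq0$ by Remark \ref{mono}. This accounts for condition (1). At interior points of the interval, \eqref{tri} for $I$ and for $I^c$ gives the two bounds in (2). The remaining instances of \eqref{tri} hold automatically. The support of $I^c$ has at least three elements, and it is connected exactly when (3) holds. Lastly, $\tau(a+i)=\underline\lambda(I_{a+i})$ for $1\leq i\leq k$, and $\tau$ is zero outside the interval. So
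$$N(I,I^c)=f(\underline\lambda(I_{a+1}),\dots,\underline\lambda(I_{a+k})),$$
which accounts for (4) and proves the claim. We obtain the inequalities \eqref{horn} with $a$ even.

\emph{Case 2. $I_i=[n]$ for all $i>m$.} The shift $(\rho\lambda)(i)=\lambda(i+1)$ preserves $\cC^\circ(n,M)$ and its set of regular facets. Put $J_i=[n]\setminus I_{i+1}$. On $H$ we have $\ell_J(\rho\lambda)=-\ell_{I^c}(\lambda)=\ell_I(\lambda)$. By Case 1 of the proof of Theorem \ref{per}, it follows that $I\in\cT^\circ(n,M)$ if and only if $J\in\cT^\circ(n,M)$. The tuples $J$ that occur are those supported in $\{0,\dots,m-1\}$, and they are described by the claim above. We obtain the inequalities \eqref{horn} with $a$ odd.

Thus the inequalities in the theorem correspond bijectively to the facets of the full-dimensional cone $\cC(n,m)$.
\end{proof}

Since only odd $k$ occur in Theorem \ref{main}, and $\Sigma(n,m)=\cC(n,m)\cap\ZZ^{nm}$, even lengths impose no new conditions.

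\begin{corollary}
Let $m\geq4$ be even. Then $(\lambda(1),\dots,\lambda(m))\in\Sigma(n,m)$ if and only if both $(\lambda(1),\dots,\lambda(m-1))$ and $(\lambda(2),\dots,\lambda(m))$ lie in $\Sigma(n,m-1)$.
\end{corollary}

\begin{remark}
The inequalities \eqref{horn} remain valid if (4) is weakened to $f\neq0$, since $N(I,I^c)\neq0$ implies $\beta_I\hookrightarrow\beta$. As the $I_i$ are non-empty, the partitions $\underline\lambda(I_i)$ have at most $n-1$ parts. As $k$ is odd, $f\neq0$ holds exactly when they form a tuple of trace zero in $\Sigma(n-1,k)$. So, at the cost of minimality, the cones $\cC(n,m)$ can be computed by a Horn type recursion on $n$, without evaluating any Littlewood--Richardson coefficient.
\end{remark}

\begin{example}
Let $n=2$, and write $1$, $2$, $12$ for the non-empty subsets of $[2]$. The set $\cT(2,3)$ consists of $(1,1,1)$, $(2,2,1)$, $(1,2,2)$ and $(12,12,12)$. The set $\cT(2,5)$ has $14$ elements. Five are obtained from $(1,2,1,2,1)$ by exchanging $1$ and $2$ in a single position. The other nine are
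$$(j,j,12,l,l),\quad(12,12,12,l,l),\quad(j,j,12,12,12),\quad(12,12,12,12,12),$$
with $j,l\in\{1,2\}$. Hence $\cC(2,5)$ has $10+3\cdot4+14=36$ facets. The list of \cite[Theorem 1.2]{C2} also contains, for instance, the redundant inequality $\lambda(2)_1\leq\lambda(1)_1+|\lambda(3)|$.
\end{example}

\end{document}
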